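\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\def\bH{{\bf H}}
\def\al{\alpha}
\def\La{\Lambda}
\def\vp{\varphi}
\def\pa{\partial}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the Saitoh--Yamada conjecture for Hardy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a plane domain of connectivity $g+1$, the product of the Hardy kernel and the conjugate Hardy kernel differs from $\pi$ times the Bergman kernel by a Hermitian form of size $g$. The Saitoh--Yamada conjecture says that this form is positive definite. We disprove it for every $g\geq2$, and show that it fails on every triply connected domain. We also determine the non-degenerate signatures which occur: they are $(p,g-p)$ with $1\leq p\leq g$.
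\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In \cite{H} Hejhal proved that the difference $K-4\pi S^2$, formed from the Bergman kernel $K$ and the Szeg\"o kernel $S$ of a multiply connected plane domain $D$, is a positive definite form in the holomorphic differentials of the double of $D$. There is a parallel identity for the Hardy kernel $R_t$, which belongs to the harmonic measure at a point $t\in D$, and its conjugate kernel $\hat R_t$. If $D$ has $g+1$ boundary components, it reads
\begin{equation}
R_t(z,\bar w)\hat R_t(z,\bar w)-\pi K(z,\bar w)
=\sum_{j,k=1}^g M_{jk}(t)Z_j(z)\overline{Z_k(w)},
\label{basic}
\end{equation}
where $\{Z_jdz\}$ is a basis of the holomorphic differentials which are real along $\pa D$. Saitoh raised the problem of proving that $M(t)=(M_{jk}(t))$ is positive definite \cite{S2}. By Fay's identity (\cite{F}, Corollary 2.12), $M(t)$ is, up to normalization, the Hessian of $\log\theta$ at the point of the Jacobian determined by $t$ and the critical points of the Green function with pole $t$. Yamada studied the conjecture in this form \cite{Y1,Y2}.

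Several results support it. Saitoh \cite{S1} proved positivity when $K$ is replaced by the smaller kernel of exact differentials. Yamada \cite{Y2} treated the corresponding question for the quotient $\theta(t-\bar t+e)/\theta(e)$. Since $R_t(z,\bar t)=1$, the conjecture implies
\begin{equation}
\hat R_t(t,\bar t)>\pi K(t,\bar t)\qquad(g\geq1).
\label{guan}
\end{equation}
This inequality, known as Saitoh's conjecture, was proved by Guan \cite{G}. It shows that $M(t)$ has at least one positive eigenvalue, which is all that is needed when $g=1$.

We prove that the matrix conjecture is false as soon as $g\geq2$. If $D$ is the complement of $g+1$ real intervals and $t$ is a real point near an endpoint, then $M(t)$ has $g-1$ negative eigenvalues (Theorem \ref{main} in section 6). Every triply connected domain is conformally of this type. Moreover every non-degenerate signature allowed by (\ref{guan}) occurs (Theorem \ref{all}). A concrete counterexample is the complement of
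\[
[-30,-3]\cup[-1,1]\cup[3,30],\qquad t=\infty .
\]

The proof has two parts. First we express both factors in (\ref{basic}) algebraically on the hyperelliptic double. Formulas of this kind are familiar from Jacobi's description of hyperelliptic Jacobians \cite{M} and from the theory of Jacobi matrices \cite{SY}. Inserting algebraic kernels into Fay's identity is also the technique used for the Thomae formula in \cite{N}. This reduces $M(t)$ to the values of $K$ at $t$ and at the critical points of the Green function. Then we estimate these values by applying the maximum principle to a Moutard transform of a derivative of the Green function. For other relations between $K$ and the critical points see \cite{GS}.

Section 1 contains the definitions. The algebraic formulas are proved in section 2 and compared with the Bergman kernel in section 3. The main estimate occupies section 4. In section 5 we write $M(t)$ as a positive diagonal matrix minus a graph Laplacian, and in section 6 we find its signature. Section 7 gives explicit examples.

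\section{Kernel functions}

Let $D$ be a domain in the Riemann sphere whose complement has $g+1$ components, none of them a point. After a conformal map we may suppose that $\pa D$ consists of analytic curves, and boundary values are always understood in this model. In particular a slit has two sides. We orient $\pa D$ so that $D$ lies on its left.

Let $G(z,w)=-\log|z-w|+\cdots$ be the Green function and put $\vp(z)=2\pa_zG(z,t)$. On $\pa D$ the differential $\vp\,dz$ is purely imaginary and $|\vp|$ is the inner normal derivative of $G(\cdot,t)$. The kernels $R_t$ and $\hat R_t$ are the reproducing kernels of the Hardy spaces of holomorphic functions $F$ and of holomorphic differentials $F\,dz$, with the respective squared norms
\[
\frac1{2\pi}\int_{\pa D}|F|^2|\vp|\,|dz|,
\qquad
\frac1{2\pi}\int_{\pa D}|F|^2|\vp|^{-1}|dz| .
\]
The Bergman kernel reproduces holomorphic differentials for the squared norm $\int_D|F|^2dxdy$. It is given by
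\begin{equation}
\pi K(z,\bar w)=-2\,\pa_z\pa_{\bar w}G(z,w).
\label{schiffer}
\end{equation}
In the Bergman space the orthogonal complement of the exact differentials is spanned by $Z_1dz,\dots,Z_gdz$.

The three norms are conformally invariant. Hence the numbers $p$ and $q$ of positive and negative eigenvalues of $M(t)$ depend only on the conformal type of $(D,t)$. We call $(p,q)$ the signature. It can be computed in any basis of the complex span of the $Z_j$.

By a slit domain we mean the complement of finitely many disjoint non-degenerate closed intervals of the real axis. We recall a classical fact.

\begin{lem}\label{triple}
If $g=2$, then $D$ is conformally equivalent to a slit domain.
\end{lem}

\pf By Koebe's theorem we may assume that $D$ is bounded by three circles, two of them concentric. A line through the centres is an axis of symmetry, and it divides $D$ into two Jordan domains. Map one of them onto the upper half plane and extend the map by reflection across the three segments of the axis. \qed

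\section{Hyperelliptic curve and Hardy kernels}

In sections 2--5 we take $g\geq1$, $t=\infty$ and
\[
D=({\bf C}\cup\{\infty\})\setminus E,\qquad
E=\bigcup_{j=0}^g[a_j,b_j],\qquad a_0<b_0<a_1<\cdots<b_g .
\]
Any slit domain with a real point $t$ is brought to this form by a real M\"obius map. We omit the index $t$ and write $G(z)=G(z,\infty)$. Since $D$ is symmetric, the kernels $R(z,w)$, $\hat R(z,w)$, $K(z,w)$ are defined for $z,w\in D$, holomorphic in both variables, and symmetric.

The double of $D$ is the curve
\[
X:\quad s^2=\prod_{j=0}^g(z-a_j)(z-b_j),
\]
and $D$ is the sheet on which $s\sim z^{g+1}$. The function $G$ is positive on each gap $I_j=(b_{j-1},a_j)$, $1\leq j\leq g$, and vanishes at its ends. So it has a maximum at some $c_j\in I_j$, and
\begin{equation}
\vp=\frac{P}{s},\qquad P(z)=\prod_{j=1}^g(z-c_j),\qquad \int_{I_j}\vp\,dx=0 .
\label{phi}
\end{equation}
The zeros $c_j$ are simple, and therefore
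\[
\al_j=-\frac1{\vp'(c_j)}>0 .
\]
The function $h=1/\vp$ has residue $-\al_j$ at $c_j$, and $h=z+\kappa+O(1/z)$ at $\infty$ with $\kappa$ real. Put
\[
\mu(z)=z+\kappa+\sum_{j=1}^g\frac{\al_j}{z-c_j},\qquad m=\mu+h,\qquad n=\mu-h .
\]
These functions commute with complex conjugation and have the following properties.
\begin{description}
\item[1.] The only pole of $m$ in $D$ is $\infty$, where $m=2z+O(1)$.
\item[2.] The poles of $n$ in $D$ are the $c_j$. They are simple, with residues $2\al_j$, and $n(\infty)=0$.
\item[3.] On $\pa D$ we have $\bar m=n$, because $\mu$ is real and $h$ is purely imaginary there.
\end{description}

\begin{prop}\label{alg}
We have
\[
R(z,w)=\frac{m(z)-m(w)}{2(z-w)},\qquad
\hat R(z,w)=-\vp(z)\vp(w)\,\frac{n(z)-n(w)}{2(z-w)} .
\]
\end{prop}

\pf Let $R$ and $\hat R$ denote the right hand sides. By continuity it is enough to verify the reproducing property at a finite point $w\neq c_1,\dots,c_g$. The function $R(\cdot,\bar w)$ is bounded and holomorphic. The differential $\hat R(z,\bar w)dz$ is holomorphic in $D$, and its quotient by $\vp\,dz$ is bounded near $\pa D$. So both belong to the required spaces.

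On $\pa D$ the variable $z$ is real and $|\vp||dz|/2\pi=-\vp\,dz/2\pi i$. By property 3 the inner product of a function $F$ with $R(\cdot,\bar w)$ is
\[
-\frac1{2\pi i}\int_{\pa D}F(z)\,\frac{n(z)-m(w)}{2(z-w)}\,\vp(z)\,dz .
\]
The integrand is regular at the $c_j$ and at $\infty$. Since $(m-n)\vp=2$, its residue at $w$ is $-F(w)$. The inner product is thus $F(w)$.

The inner product of a differential $F\,dz$ with $\hat R(z,\bar w)dz$ is
\[
\frac{\vp(w)}{2\pi i}\int_{\pa D}F(z)\,\frac{m(z)-n(w)}{2(z-w)}\,dz .
\]
Here $F=O(z^{-2})$ at $\infty$. So $w$ is again the only pole, and the value is $F(w)$. \qed

We put
\[
\eta_j(z)=\frac{\vp(z)}{z-c_j},\qquad 1\leq j\leq g .
\]
The differentials $\eta_jdz$ form a basis of the holomorphic differentials of $X$, and
\begin{equation}
\eta_j(c_k)=-\frac{\delta_{jk}}{\al_j},\qquad \lim_{z\to\infty}z^2\eta_j(z)=1 .
\label{eta}
\end{equation}
As $n\vp=-2$ at $c_j$, Proposition \ref{alg} gives the following values.

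\begin{cor}\label{values}
$\hat R(c_j,w)=-\eta_j(w)$ and $R(c_j,\infty)=1$.
\end{cor}

\section{Bergman kernel}

Put $C=R\hat R-\pi K$. We include a proof of (\ref{basic}) in the form which we use.

\begin{prop}\label{expansion}
We have
\[
C(z,w)=\sum_{j,k=1}^gA_{jk}\eta_j(z)\eta_k(w),\qquad A_{jk}=\al_j\al_kC(c_j,c_k).
\]
The matrix $A=(A_{jk})$ is real and symmetric, and has the same signature as $M(\infty)$.
\end{prop}

\pf Fix a finite $w\neq c_1,\dots,c_g$ and let $T=R(\cdot,\bar w)\hat R(\cdot,\bar w)$. On $\pa D$ we have
\[
\overline{T\,dz}=\vp(z)\vp(w)\,\frac{(n(z)-m(w))(m(z)-n(w))}{4(z-w)^2}\,dz .
\]
The right hand side is holomorphic in $D\setminus\{w\}$. Its coefficient is symmetric in $z$ and $w$, so its principal part at $w$ is $-dz/(z-w)^2$. If $F$ is holomorphic up to the boundary, Stokes' theorem gives
\[
\int_DF'\,\overline{T}\,dxdy=\frac i2\int_{\pa D}F\,\overline{T\,dz}=\pi F'(w).
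\]
Hence $C(z,\bar w)dz$ is orthogonal to the exact differentials, and lies in the span of the $\eta_jdz$. By symmetry the same holds in the second variable. The coefficients follow from (\ref{eta}). They are real because $C$ is both symmetric and Hermitian. Finally $\eta_k(\bar w)=\overline{\eta_k(w)}$, which gives the statement on the signature. \qed

We write $z=x+iy$ and $w=\xi+i\eta$, and denote partial derivatives by subscripts.

\begin{lem}\label{real}
For distinct finite real points $x,\xi\in D$,
\[
-2\pi K(x,\xi)=G_{x\xi}(x,\xi)+\frac1{(x-\xi)^2}.
\]
\end{lem}

\pf Since $G(\bar z,\bar w)=G(z,w)$, the derivatives $G_{x\eta}$ and $G_{y\xi}$ vanish at real points. So (\ref{schiffer}) gives $-2\pi K=G_{x\xi}+G_{y\eta}$ there. For $z,w$ in the upper half plane $\bH$, the difference $G(z,w)-G(z,\bar w)$ is the Green function of $\bH$, namely $\log|z-\bar w|-\log|z-w|$. Differentiating in $\eta$ at $\eta=0$ we get $G_\eta(z,\xi)=y/|z-\xi|^2$. Hence $G_{y\eta}(x,\xi)=(x-\xi)^{-2}$. \qed

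\section{Bergman kernel at the critical points}

Let $B$ be the disc $|z-4i|<1$, and define on $\bH$ the positive function
\[
V=\frac{2|\vp|^2}{G^2}=\frac{2|\nabla G|^2}{G^2}.
\]

\begin{theo}\label{estimate}
The following estimates hold.
\begin{description}
\item[1.] $0<-2\pi K(c_j,c_k)\leq(c_j-c_k)^{-2}$ for $j\neq k$.
\item[2.] $0\leq-2\pi\lim_{w\to\infty}w^2K(c_j,w)\leq1$.
\item[3.] If $j\neq k$, $|c_j|,|c_k|\leq L$, and $V\geq V_0>0$ on $B$, then $-2\pi K(c_j,c_k)\geq\delta$, where $\delta>0$ depends only on $L$ and $V_0$.
\end{description}
\end{theo}

Fix $j$, write $c=c_j$, and let
\[
v(z)=G_\xi(z,c)
\]
be the derivative of the Green function with respect to a real displacement of its pole. This function is harmonic in $D\setminus\{c\}$, is even in $y$, and vanishes on $E$. Near $c$ it differs from ${\rm Re}\,(z-c)^{-1}$ by a harmonic function. Since $c$ is a critical point,
\[
v(\infty)=\vp(c)=0 .
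\]
Let $G^*$ and $v^*$ be harmonic conjugates of $G$ and $v$ in $\bH$. The form
\[
\omega=v\,dG^*-G\,dv^*
\]
has in $\bH$ the primitive
\begin{equation}
\Psi=J-Gv^*,\qquad J={\rm Im}\int(v+iv^*)\vp\,dz .
\label{psi}
\end{equation}
We compare the Moutard transform of $v$ with a Poisson kernel, setting
\[
\chi=\frac{\Psi}{G},\qquad \chi_0=\frac{y}{|z-c|^2},\qquad \psi=\chi_0-\chi .
\]

\begin{lem}\label{boundary}
The additive constant in $\Psi$ can be chosen so that $\psi$ tends to $0$ at every point of ${\bf R}\cup\{\infty\}$.
\end{lem}

\pf The functions $G$ and $v$ continue harmonically across $\pa D$ in $X$. So $\omega$ is smooth on the closure of $\bH$ in $X$, except at $c$ and $\infty$. Its restriction to the real axis is zero: on $E$ we have $G=v=0$, and off $E$ we have $G_y=v_y=0$. Thus $\Psi$ is constant on each of $(-\infty,c)$ and $(c,\infty)$.

Because $v(\infty)=0$, we have $|\omega|=O(|z|^{-2}\log|z|)$ at $\infty$. Integration over large semicircles shows that the two constants agree, and we take them to be $0$. The same integration gives $\Psi=O(|z|^{-1}\log|z|)$. Hence $\chi\to0$ at $\infty$, and also at the real points of $D$ other than $c$.

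Near a point of $E$ use the local coordinate $z$ of $X$, or $\sqrt{z-a}$ at an endpoint $a$. In this coordinate $\bH$ is a half disc or a quarter disc. The function $G$ is comparable to the distance from $\pa D$, we have $v=O(G)$, and both gradients are bounded. So $|\omega|=O(G)$. Integrating along the perpendicular to $\pa D$ we find $\Psi=O(G^2)$, and $\chi\to0$. At all the points considered so far $\chi_0\to0$ as well.

Near $c$ we may choose $v^*$ so that $v+iv^*-(z-c)^{-1}$ is holomorphic and real on the axis. Since $\vp(c)=0$, the product $(v+iv^*)\vp$ is holomorphic at $c$. So $J$ is harmonic near $c$, and it vanishes on the axis because $\Psi$ and $v^*$ do. Now $\chi_0=-{\rm Im}\,(z-c)^{-1}$. Therefore $\psi=(\chi_0+v^*)-J/G$ is smooth near $c$ and vanishes on the axis. \qed

\begin{lem}\label{comparison}
With this choice we have $\Delta\chi=V\chi$, $\chi\geq0$ and $\psi>0$ in $\bH$, and $\psi$ is superharmonic.
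\end{lem}

\pf By (\ref{psi}), $\chi=J/G-v^*$, where $J$, $G$ and $v^*$ are harmonic. Also $\nabla J=v^*\nabla G+v\nabla G^*$, so that $\nabla J\cdot\nabla G=v^*|\nabla G|^2$. Hence
\[
\Delta\chi=-\frac{2\nabla J\cdot\nabla G}{G^2}+\frac{2J|\nabla G|^2}{G^3}=V\chi .
\]
We have $\chi\geq-\psi$, so by Lemma \ref{boundary} the lower limit of $\chi$ is non-negative at every boundary point. If $\chi$ took a negative value, it would have a negative minimum in $\bH$. At that point $\Delta\chi=V\chi<0$, which is impossible. So $\chi\geq0$ and $\Delta\psi=-V\chi\leq0$. The minimum principle gives $\psi>0$ or $\psi\equiv0$. In the second case $V\chi_0=\Delta\chi_0=0$, which is false. \qed

\noindent
Proof of Theorem \ref{estimate}. At a finite real point $x\neq c$ of $D$ the function $\chi$ is smooth and vanishes. From $d\Psi=\omega$ and $0\leq\chi\leq\chi_0$ we obtain
\begin{equation}
0\leq\chi_y(x)=\frac{v(x)\vp(x)}{G(x)}-v_x(x)\leq\frac1{(x-c)^2}.
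\label{normal}
\end{equation}
By Lemma \ref{real},
\begin{equation}
-2\pi K(c,x)=v_x(x)+\frac1{(x-c)^2}.
\label{Kv}
\end{equation}
Take $x=c_k$, where $\vp$ vanishes. Then
\begin{equation}
-2\pi K(c,c_k)=\psi_y(c_k)\leq\frac1{(c_k-c)^2},
\label{Kpsi}
\end{equation}
and $\psi_y(c_k)>0$ by Hopf's lemma. This proves 1.

As $x\to\infty$ we have $v\vp=O(x^{-2})$ and $G\to\infty$. So (\ref{normal}) shows that the limit of $-x^2v_x(x)$ lies in $[0,1]$. Together with (\ref{Kv}) this proves 2.

For 3, fix a smooth function $\tau\geq0$, $\tau\not\equiv0$, with compact support in $B$. Then
\[
\int_B\psi\,(V_0\tau-\Delta\tau)=\int_B\tau\,(V_0\psi+V\chi)\geq V_0\int_B\tau\chi_0 .
\]
Since $\psi\geq0$, it follows that $\int_B\psi\geq\delta_1$, with $\delta_1>0$ depending only on $L$ and $V_0$. A disc of radius $2$ centred at a point of $\bar B$ contains $B$ and lies in $\bH$. The mean value inequality gives $\psi\geq\delta_1/4\pi$ on $\bar B$. By the minimum principle,
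\[
\psi(z)\geq\frac{\delta_1}{4\pi\log9}\,\log\Big|\frac{z+4i}{z-4i}\Big|
\qquad\hbox{in }\bH\setminus B .
\]
The $y$-derivative of the last logarithm at $c_k$ is $8/(c_k^2+16)$. Now 3 follows from (\ref{Kpsi}). \qed

\section{Formula for the Hermitian form}

Let $Q(x)=\sum A_{jk}x_j\bar x_k$ for $x\in{\bf C}^g$. By Proposition \ref{expansion},
\begin{equation}
C(z,\bar z)=Q(\eta_1(z),\dots,\eta_g(z)).
\label{diag}
\end{equation}

\begin{theo}\label{form}
We have
\[
Q(x)=\sum_{j=1}^g\rho_j|x_j|^2-\sum_{j<k}A_{jk}|x_j-x_k|^2,
\]
where $\al_j/2\leq\rho_j\leq\al_j$ and, for $j\neq k$,
\[
0<A_{jk}=-\pi\al_j\al_kK(c_j,c_k)\leq\frac{\al_j\al_k}{2(c_j-c_k)^2}.
\]
\end{theo}

\pf The displayed expression for $Q$ holds for every real symmetric matrix, with $\rho_j=\sum_kA_{jk}$. By (\ref{eta}) and Corollary \ref{values},
\[
-\frac1{\al_j}\sum_kA_{jk}\eta_k(w)=C(c_j,w)=-R(c_j,w)\eta_j(w)-\pi K(c_j,w).
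\]
Setting $w=c_k$ gives the value of $A_{jk}$. Multiplying by $w^2$ and letting $w\to\infty$ gives
\[
\rho_j=\al_j\Big(1+\pi\lim_{w\to\infty}w^2K(c_j,w)\Big).
\]
The inequalities are now parts 1 and 2 of Theorem \ref{estimate}. \qed

\section{Signature}

We can now state the main results.

\begin{theo}\label{main}
Let $D$ be a slit domain with $g+1\geq3$ slits, $a$ an endpoint of a slit, and $U$ a neighbourhood of $a$. For every real $t\in D$ sufficiently close to $a$, the matrix $M(t)$ has signature $(1,g-1)$, and
\[
R_t(z,\bar z)\hat R_t(z,\bar z)<\pi K(z,\bar z)\qquad\hbox{for all }z\in D\setminus U .
\]
At $z=\infty$ the inequality is read in a local coordinate.
\end{theo}

With Lemma \ref{triple} this gives

\begin{cor}
On every triply connected plane domain without point boundary components there are points $t$ at which $M(t)$ is indefinite.
\end{cor}

\begin{theo}\label{all}
Let $p,q\geq0$ and $g=p+q\geq1$. There is a plane domain of connectivity $g+1$ with a point $t$ at which $M(t)$ has signature $(p,q)$ if and only if $p\geq1$.
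\end{theo}

Both theorems come from one degeneration. Let $p\geq1$, $q\geq0$ and $g=p+q$. Let the set $E$ of section 2 depend on a parameter $\La\to\infty$ as follows.
\begin{description}
\item[1.] $a_0=-\La$.
\item[2.] For $1\leq j<p$ the gap $I_j$ has length $1$ and centre $-\La+j\La/p$.
\item[3.] The points $b_{p-1},a_p,b_p,\dots,a_g,b_g$ converge to distinct finite limits.
\end{description}
We call the indices $j<p$ far and the other $q+1$ indices near. The symbols $\lesssim$ and $\asymp$ involve positive constants which do not depend on $\La$.

\begin{lem}\label{sizes}
For large $\La$ we have $\al_j\lesssim\La$ if $j$ is far, $\al_j\asymp\La^{1/2}$ if $j$ is near, and $A_{jk}\gtrsim\La$ if $j\neq k$ are both near.
\end{lem}

\pf By (\ref{phi}),
\[
|\vp(z)|=\frac{\prod_{k=1}^g r_k(z)}{|(z+\La)(z-b_g)|^{1/2}},\qquad
r_k(z)=\frac{|z-c_k|}{|(z-b_{k-1})(z-a_k)|^{1/2}} .
\]
The gaps have bounded lengths. So $r_k(z)\asymp1$ as long as the distance from $z$ to $I_k$ is bounded below. Consequently, on $I_j$,
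\begin{equation}
\frac{|\vp(x)|}{|x-c_j|}\asymp\frac{\La^{-e}}{|(x-b_{j-1})(x-a_j)|^{1/2}},
\label{density}
\end{equation}
where $e=1$ for far $j$ and $e=1/2$ for near $j$. The left hand side equals $1/\al_j$ at $x=c_j$. This gives the upper bounds on $\al_j$.

The relation $\int_{I_j}\vp\,dx=0$ says that $c_j$ is the barycentre of the density on the left of (\ref{density}). After normalization this density is comparable to the arcsine density of $I_j$. Hence the distances from $c_j$ to the ends of $I_j$ are bounded below, and $\al_j\asymp\La^{1/2}$ for near $j$.

On $B$ we have $|\vp|\asymp\La^{-1/2}$. On the segment from $b_g$ to a point of $B$ we have $|\vp(z)|\lesssim\La^{-1/2}|z-b_g|^{-1/2}$, and integration gives $G\lesssim\La^{-1/2}$ on $B$. So $V\gtrsim1$ on $B$. By part 3 of Theorem \ref{estimate} and by Theorem \ref{form}, $A_{jk}\gtrsim\al_j\al_k\asymp\La$ for near $j\neq k$. \qed

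\begin{prop}\label{family}
For large $\La$ the form $Q$ has signature $(p,q)$.
\end{prop}

\pf Consider first the $q$-dimensional space of vectors whose far coordinates vanish and whose near coordinates have sum $0$. On this space the sum of $|x_j-x_k|^2$ over the near pairs $j<k$ is $(q+1)|x|^2$. Theorem \ref{form} and Lemma \ref{sizes} give
\[
Q(x)\leq(C_1\La^{1/2}-C_2\La)|x|^2
\]
with constants $C_1,C_2>0$. So $Q$ is negative definite there for large $\La$.

Consider next the $p$-dimensional space of vectors whose near coordinates are all equal. In the second sum of Theorem \ref{form} only pairs containing a far index remain. For such a pair $|c_j-c_k|\gtrsim\La$, so $A_{jk}\lesssim\La^{-1}\min(\al_j,\al_k)$. Using $|x_j-x_k|^2\leq2|x_j|^2+2|x_k|^2$ we obtain
\[
Q(x)\geq\Big(\frac12-O(\La^{-1})\Big)\sum_j\al_j|x_j|^2 .
\]
So $Q$ is positive definite on this space. As $p+q=g$, the signature is $(p,q)$. \qed

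\noindent
Proof of Theorem \ref{all}. The condition $p\geq1$ is sufficient by Proposition \ref{family}. It is necessary by Guan's theorem (\ref{guan}), which says that (\ref{basic}) is positive at $z=w=t$. \qed

\noindent
Proof of Theorem \ref{main}. By a real M\"obius map we may assume that $a=\infty$ and that the slits are
\[
[-\infty,b_0],\ [a_1,b_1],\ \dots,\ [a_g,b_g].
\]
Then $t\to+\infty$ and $D\setminus U$ is bounded. Now apply the map $z\mapsto tz/(t-z)$. It sends $t$ to $\infty$ and $a$ to $-t$, and it tends to the identity uniformly on bounded sets. The images of the slits therefore form a family of the above kind, with $\La=t$ and $p=1$. By Proposition \ref{family} the signature is $(1,g-1)$.

The image of $D\setminus U$ stays in a fixed bounded set. For $z$ in this image and $j\neq k$, the identity
\[
(z-c_k)\big(\eta_j(z)-\eta_k(z)\big)=(c_j-c_k)\,\eta_j(z)
\]
gives $|\eta_j(z)-\eta_k(z)|\gtrsim|\eta_j(z)|$. Since $g\geq2$, it follows from (\ref{diag}), Theorem \ref{form} and Lemma \ref{sizes} that
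\[
C(z,\bar z)\leq(C_1\La^{1/2}-C_3\La)\sum_j|\eta_j(z)|^2
\]
with $C_3>0$. The $\eta_j$ have no common finite zero in $D$. So the right hand side is negative for large $\La$. \qed

\section{Examples}

\subsection{$g=1$}

An annulus has an axis of symmetry through each of its points. So every doubly connected pair $(D,t)$ is equivalent to one of those in section 2. Theorem \ref{form} gives $A_{11}=\rho_1\in[\al_1/2,\al_1]$, in agreement with the known positivity.

\subsection{$g=2$}

Let $t=\infty$ and
\[
E=[-1,-b]\cup[-a,a]\cup[b,1],\qquad 0<a<b<1 .
\]
By symmetry $c_2=-c_1$, $\al_1=\al_2=\al$ and $A_{11}=A_{22}$. The eigenvectors of $A$ are $(1,1)$ and $(1,-1)$, and $Q(1,1)=\rho_1+\rho_2>0$. We compute $Q(1,-1)$ without using section 4.

Put $u=z^2$, $\gamma=c_2^2$ and $f(u)=(u-1)(u-a^2)(u-b^2)$. Then
\[
P=u-\gamma,\qquad \al^2=\frac{f(\gamma)}{4\gamma},\qquad \mu=z\Big(1+\frac{2\al}{P}\Big),
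\]
and
\[
C(z,w)=\frac{Q(1,1)\,zw+\gamma\,Q(1,-1)}{s(z)s(w)} .
\]
Let $\langle\cdot\rangle$ denote the mean over $(a,b)$ with respect to $dx/|s|$. By (\ref{phi}), $\gamma=\langle u\rangle$. The function $r=h^2-\mu^2$ equals $(f(u)-u(P+2\al)^2)/P^2$. The numerator has degree at most $2$ in $u$ and vanishes at $\gamma$, so
\[
r=r(\infty)+\frac{f'(\gamma)-4\al^2-4\al\gamma}{P}.
\]
For $\xi>1$ the integral of $G_{x\xi}(x,\xi)$ over $(a,b)$ is zero. Hence Proposition \ref{alg} and Lemma \ref{real} give
\[
\int_a^bC(x,\xi)\,dx=\int_a^b\vp(x)\vp(\xi)\,
\frac{r(x)+r(\xi)+2\mu(x)\mu(\xi)}{4(x-\xi)^2}\,dx .
\]
We compare the coefficients of $\xi^{-3}$ at $\xi=\infty$ and use $\langle P\rangle=0$. The result is
\[
\gamma\,Q(1,-1)=\frac14\big\langle P\,(4x\mu+r+r(\infty))\big\rangle
=\langle u^2\rangle-\gamma^2+\al\gamma+\frac{f'(\gamma)}4-\al^2 .
\]
Inserting the value of $\al^2$ we get
\begin{equation}
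Q(1,-1)=\frac{\langle u^2\rangle-\gamma^2}{\gamma}+\al
-\frac14\Big(1+a^2+b^2-2\gamma-\frac{a^2b^2}{\gamma^2}\Big).
\label{example}
\end{equation}

Suppose first that $a^2+b^2=1$, and put $k=b^2-a^2$. The symmetry $u\mapsto1-u$ gives $\gamma=1/2$, and then $\al=k/4$. So $Q(1,-1)\geq(k-k^2)/4>0$, and the form is positive definite.

In general $\langle u^2\rangle\leq b^2\gamma$ and $\al\leq b/2$. To bound $\gamma$ from below, write $u=a^2\cos^2\vartheta+b^2\sin^2\vartheta$, so that $dx/|s|=d\vartheta/\sqrt{u(1-u)}$. The factor $(1-u)^{-1/2}$ increases with $u$, so omitting it can only lower the mean of $u$. The average of $u^{1/2}$ over $0<\vartheta<\pi/2$ is at least $(a+b)/2$, by concavity. The average of $u^{-1}$ is $1/ab$, so that of $u^{-1/2}$ is at most $(ab)^{-1/2}$. Thus $\gamma\geq\sqrt{ab}\,(a+b)/2$, and (\ref{example}) yields
\[
Q(1,-1)\leq b^2+\frac b2-\frac14\Big(\frac{b-a}{b+a}\Big)^2 .
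\]
For $a=1/30$ and $b=1/10$ the right hand side is $-1/400$. After multiplying $E$ by $30$, this is the counterexample stated in the introduction.

\section{Concluding Remarks}

The Saitoh--Yamada conjecture holds for $g=1$ and for no larger $g$. By Theorem \ref{all}, the single positive direction provided by Guan's inequality is the only restriction on a non-degenerate signature. Theorem \ref{main} shows in addition that (\ref{guan}) cannot be extended to the inequality $R_t\hat R_t>\pi K$ at points of the diagonal other than $t$.

Our estimates use the reflection symmetry of a slit domain. This is no restriction for connectivity three, but it is one for higher connectivity. We have not decided whether every domain of connectivity at least four has a point $t$ at which $M(t)$ is indefinite.

\end{document}
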